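\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\wt}[1]{\widetilde{#1}}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[The iterated logarithm for multi-parameter martingales]{The law of the iterated logarithm for stationary multi-parameter martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

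\begin{abstract}
We prove the exact law of the iterated logarithm for stationary random fields $(X_i)_{i\in\Z^d}$ that are martingale differences in every coordinate direction. If $\E X_0^2\log^{d-1}(e+|X_0|)<\infty$, then almost surely
$$
\limsup_{\min n_q\to\infty}\frac{\sum_{1\le i\le n}X_i}{\prod_{q=1}^d(2n_q\log\log n_q)^{1/2}}
=\lim_{\min n_q\to\infty}\frac{\|(X_i)_{1\le i\le n}\|_\vee}{(n_1\cdots n_d)^{1/2}},
$$
where $\|\cdot\|_\vee$ is the injective tensor norm. The moment condition is optimal. Earlier work gave the finiteness of the left hand side, with the power $2(d-1)$ of the logarithm. The constant is found by splitting off a field of finite rank in an extension of the probability space.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about the almost sure size of the rectangular sums
$$
S_n=\sum_{1\le i\le n}X_i,\qquad n\in\N^d,
$$
of a real, strictly stationary random field $(X_i)_{i\in\Z^d}$ that satisfies
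\begin{equation}\label{eq:md}
\E[X_i\mid X_j\colon j_q<i_q]=0,\qquad q=1,\ldots,d.
\end{equation}
All stationary orthomartingale differences, that is, martingale differences of a commuting filtration, satisfy \eqref{eq:md}. The example to keep in mind is the product
$$
X_i=\xi^1_{i_1}\cdots\xi^d_{i_d}
$$
of $d$ independent sequences of centred i.i.d.\ variables. Here every direction contributes its own iterated logarithm, and so we normalise by
$$
a_n=\prod_{q=1}^d\big(2n_qL(n_q)\big)^{1/2},\qquad L(t)=\log\log\max(t,e^e).
$$

We write $|n|=n_1\cdots n_d$, and $n\to\infty$ always means that $\min_q n_q\to\infty$. The injective norm of a real array $x=(x_i)_{1\le i\le n}$ is
$$
\|x\|_\vee=\max\Big\{\sum_{i}x_i\,u^1_{i_1}\cdots u^d_{i_d}\colon u^q\in\R^{n_q},\ |u^q|\le1\Big\},
$$
where $|u^q|$ is the Euclidean length. For $d=2$ this is the operator norm of a matrix. Our main result reads as follows.

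\begin{thm}\label{thm:main}
Let $(X_i)_{i\in\Z^d}$ be a strictly stationary field that satisfies \eqref{eq:md} and $\E X_0^2\log^{d-1}(e+|X_0|)<\infty$.
\begin{enumerate}[(1)]
\item Almost surely the limit
$$
\sigma=\lim_{n\to\infty}|n|^{-1/2}\|(X_i)_{1\le i\le n}\|_\vee
$$
exists and is finite, and the set of limit points of $S_n/a_n$ as $n\to\infty$ is $[-\sigma,\sigma]$. The variable $\sigma$ is shift invariant, and hence constant if the field is ergodic.
\item For all $\lambda>0$ we have
$$
\lambda^2\,\PP\Big(\sup_{n\in\N^d}\frac{|S_n|}{a_n}>\lambda\Big)\le C_d\big(1+\E X_0^2\log^{d-1}(e+|X_0|)\big).
$$
\end{enumerate}
Conversely, let $d\ge2$ and let $\Psi\colon[0,\infty)\to[0,\infty)$ be nondecreasing with $\Psi(t)=o(t^2\log^{d-1}t)$ as $t\to\infty$. Then there is an ergodic stationary field of square integrable orthomartingale differences with $\E\Psi(|X_0|)<\infty$ and $\limsup_{n\to\infty}|S_n|/a_n=\infty$ almost surely.
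\end{thm}

\begin{rem}
The filtrations in \eqref{eq:md} are not required to commute, and no ergodicity of the individual shifts is assumed. Corollary \ref{cor:hannan} extends the law to fields that satisfy a Hannan type condition in place of \eqref{eq:md}.
\end{rem}

The closest earlier result is due to Giraudo \cite{Gi}. He proved for orthomartingale differences that $\sup_n|S_n|/a_n\in L^p$, $p<2$, provided that $X_0\in L^2\log^{2(d-1)}L$. Theorem \ref{thm:main} halves the power of the logarithm, reaches the weak endpoint $p=2$ and shows that the new condition is optimal. It also gives the value of the limit superior, which to our knowledge had not been identified for $d\ge2$ even for bounded fields.

For $d=1$ we have $\sigma=\|X_0\|_2$ in the ergodic case, and we recover the extension by Stout \cite{St} of the theorem of Hartman--Wintner \cite{HW}. The one-parameter weak type estimate is due to Cuny \cite{Cu}. Independent fields were treated by Wichura \cite{Wi}. For them the smaller normalisation $(|n|\log\log|n|)^{1/2}$ is the right one, and $\sigma=0$ when $d\ge2$. At the other extreme are the degenerate $U$-statistics, where operator and injective norms of the kernel are known to govern the iterated logarithm, see Dehling \cite{De}, Gin\'e--Kwapie\'n--Lata{\l}a--Zinn \cite{GKLZ} and Adamczak--Lata{\l}a \cite{AL}. Convergence in law for general stationary orthomartingales, with a limit that need not be normal, was proved by Voln\'y \cite{Vo}.

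The main difficulty is that a general field does not come with a kernel, and its product structure may be hidden. For instance, the field $X_{ij}=\langle\xi_i,\eta_j\rangle$ built from Gaussian vectors does not determine the vectors. We recover the missing factors in an extension of the system. The use of extensions comes from the work of Austin \cite{Au} and Host \cite{Ho} on multiple ergodic averages, and we combine it with an energy decrement in the style of Frieze--Kannan \cite{FK}. The martingale property survives in every extension, and we show that a remainder of small injective norm has a small limit superior. For the maximal inequality we reduce to dyadic indices and induct on $d$, as in \cite{Gi}. One logarithm is saved in every step by localising the exponential estimate.

\section{Definitions and preliminaries}
\subsection{Basic notation}
The implicit constant in $\lesssim$ depends only on $d$ and on the exponent $r$ in
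$$
\psi_r(t)=t\log^r(e+t),\qquad r=0,1,2,\ldots.
$$
These functions are convex and doubling. Inequalities between multi-indices are understood coordinatewise.

A \emph{system} is a standard probability space $(\Omega,\PP)$ with commuting invertible measure preserving maps $T_1,\ldots,T_d$. An \emph{extension} is a system with a measure preserving equivariant map to $\Omega$. We identify functions and $\sigma$-algebras on $\Omega$ with their lifts. We let $\calI_q$ be the $\sigma$-algebra of $T_q$-invariant sets, and put
$$
\calJ_q=\bigcap_{q'\ne q}\calI_{q'},\qquad \calI=\bigcap_q\calI_q.
$$
By the mean ergodic theorem $\E[\E[\,\cdot\mid\calJ_q]\mid\calI_q]=\E[\,\cdot\mid\calI]$. For a function $f$ we set $f_i=f\circ T^i$, $S_nf=\sum_{1\le i\le n}f_i$ and
$$
Mf=\sup_{n\in\N^d}\frac{|S_nf|}{a_n},\qquad \ell(f)=\limsup_{n\to\infty}\frac{|S_nf|}{a_n}.
$$
When a direction $q$ has been fixed, a prime marks the corresponding objects for the remaining $d-1$ maps, as in $n'$, $S'_{n'}$ and $\ell'$. We write $M^{(q)}$ for the maximal function of these $d-1$ maps. Our inductions start from $d=0$, where $Mf=\ell(f)=|f|$ and $\calI$ is the whole $\sigma$-algebra.

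\subsection{Martingale differences}
Our systems carry $\sigma$-algebras $\calG_1,\ldots,\calG_d$ such that
\begin{equation}\label{eq:filt}
\calI_q\subset\calG_q\subset T_q^{-1}\calG_q\qquad\textup{and}\qquad T_{q'}^{-1}\calG_q=\calG_q\quad\textup{for }q'\ne q.
\end{equation}
Define
$$
E_{q,j}=\E[\,\cdot\mid T_q^{-j}\calG_q],\qquad D_q=E_{q,0}-E_{q,-1},
$$
and let $\calH$ be the space of those $f\in L^2$ for which $D_qf=f$ for all $q$. The orthogonal projection $D_q$ commutes with composition with $T_{q'}$, $q'\ne q$, and with multiplication by bounded $\calI_q$-measurable functions. The following known observation shows that the first inclusion in \eqref{eq:filt} can always be arranged.

\begin{lem}\label{lem:inv}
Let $\calG\subset T_q^{-1}\calG$ be a $\sigma$-algebra, and let $f\in L^2$ be $\calG$-measurable with $\E[f\mid T_q\calG]=0$. Then $\E[f\mid T_q\calG\vee\calI_q]=0$.
\end{lem}
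\begin{proof}
If $g$ is bounded and $T_q\calG$-measurable, then the functions $(fg)\circ T_q^j$ are martingale differences, and hence orthogonal. The mean ergodic theorem gives $\E[fg\mid\calI_q]=0$.
\end{proof}

Thus a square integrable field satisfying \eqref{eq:md} has the form $X_i=f_i$ with $f\in\calH$. Indeed, take the shifts on $\R^{\Z^d}$, and let $\calG_q$ be generated by $\calI_q$ and the variables $X_j$ with $j_q\le0$. In an extension we always use the join of the old $\calG_q$ and the new $\calI_q$. Then \eqref{eq:filt} holds again, and by Lemma \ref{lem:inv} every identity $D_qf=f$ remains true.

\subsection{Classical estimates}
We denote
$$
A^q_Nh=\frac1N\sum_{j=1}^Nh\circ T_q^j,\qquad A_q^*h=\sup_NA_N^q|h|,\qquad E_q^*h=\sup_jE_{q,j}|h|.
$$
The following facts can be found in \cite{Kr} and \cite{Bu}.

\begin{lem}\label{lem:classical}
Let $h\ge0$.
\begin{enumerate}[(1)]
\item (Wiener) We have $\lambda\PP(A_q^*h>\lambda)\le\E h$ and $\E\psi_r(A_q^*h)\lesssim1+\E\psi_{r+1}(h)$.
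\item (Dunford, Zygmund) If $\E\psi_{d-1}(h)<\infty$, then $S_nh/|n|\to\E[h\mid\calI]$ almost surely as $n\to\infty$.
\item (Doob) The operator $E_q^*$ is bounded on $L^p$, $p>1$. By interpolation it is bounded on $L^{2,\infty}$, and $\E\psi_r((E_q^*h)^2)\lesssim\E\psi_r(h^2)$.
\item (Burkholder--Davis--Gundy) A martingale $W_j=\xi_1+\cdots+\xi_j$ satisfies $\E\psi_r(\max_jW_j^2)\lesssim\E\psi_r(\sum_j\xi_j^2)$.
\end{enumerate}
\end{lem}

We also need the one-parameter law of Stout \cite{St}. Applied in the ergodic components of $T_q$, it says that if $\xi\in L^2$ and $D_q\xi=\xi$, then almost surely
\begin{equation}\label{eq:stout}
\limsup_{N\to\infty}\,(2NL(N))^{-1/2}\sum_{j=1}^N\xi\circ T_q^j=\E[\xi^2\mid\calI_q]^{1/2}.
\end{equation}
The martingale property passes to the components, since $\calI_q\subset T_q\calG_q$.

\subsection{Injective norms}
For $f\in L^2$ and $K\in\N^d$ define
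$$
\sigma_K(f)=|K|^{-1/2}\|(f_i)_{1\le i\le K}\|_\vee,\qquad s(f)=\inf_{K}\|\sigma_K(f)\|_2.
$$
For $d=0$ we let $\sigma_K(f)=|f|$. The map $\sigma_K$ is sublinear, and $\sigma_K(f)^2\le S_K(f^2)/|K|$.

\begin{lem}\label{lem:subadd}
If $\E\psi_{d-1}(f^2)<\infty$ and $K\in\N^d$, then almost surely
$$
\limsup_{n\to\infty}\sigma_n(f)^2\le\E[\sigma_K(f)^2\mid\calI].
$$
\end{lem}
\begin{proof}
The injective norm does not increase under restriction to a smaller box. By the Cauchy--Schwarz inequality its square is subadditive when a box is cut in a coordinate direction. Cover $\{1\le i\le n\}$ by a grid of translates of $\{1\le i\le K\}$, and average over the $|K|$ positions of the grid. This gives
$$
|n|\sigma_n(f)^2\le\sum_{1-K\le i\le n-1}\sigma_K(f)^2\circ T^i.
$$
Now use Lemma \ref{lem:classical}(2).
\end{proof}

\section{An exponential lemma and the maximal inequality}
\subsection{Exponential lemma}
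The next lemma is a self-normalised inequality of the type studied by Bercu--Touati \cite{BT}, localised by a stopping time as in the good-$\lambda$ method \cite{Bu}. It is important for us that only the large jumps enter the conditional term.

\begin{lem}\label{lem:exp}
Let $W_j=\xi_1+\cdots+\xi_j$, $j\le N$, be a square integrable martingale with $W_0=0$ for a filtration $(\mathcal F_j)$, and let $W^*=\max_j|W_j|$. For $b\ge0$ set
$$
V^b=\sum_{j=1}^N\big(\xi_j^2+2\E[\xi_j^21_{\{|\xi_j|>b\}}\mid\mathcal F_{j-1}]\big).
$$
If $y>0$, $x\ge4\sqrt y$ and $bx\le y$, then
$$
\PP(|W_N|\ge x,\ V^b\le y)\le2e^{-x^2/(16y)}\,\PP(W^*>\sqrt y).
$$
\end{lem}
\begin{proof}
For all real $u$ we have $e^{u-u^2}\le1+u+2u^21_{\{|u|>1/2\}}$. For $u\ge-1/2$ this follows from $\log(1+u)\ge u-u^2$, and for $u<-1/2$ the number $1$ lies between the two sides. Hence, if $b|\theta|\le1/2$, then
$$
\E[e^{\theta\xi_j-\theta^2\xi_j^2}\mid\mathcal F_{j-1}]\le\exp\big(2\theta^2\E[\xi_j^21_{\{|\xi_j|>b\}}\mid\mathcal F_{j-1}]\big).
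$$
Conditioning successively we get $\E[\exp(\theta(W_N-W_j)-\theta^2V^b)\mid\mathcal F_j]\le1$ for every $j$. The choices $\theta=\pm x/(4y)$ yield
\begin{equation}\label{eq:cond}
\PP(|W_N-W_j|\ge x/2,\ V^b\le y\mid\mathcal F_j)\le2e^{-x^2/(16y)}.
\end{equation}
Let $\tau$ be the first $j$ with $|W_j|>\sqrt y$. If $|W_N|\ge x$ and $V^b\le y$, then $\tau\le N$ and $|W_\tau|\le\sqrt y+|\xi_\tau|\le2\sqrt y\le x/2$. It remains to integrate \eqref{eq:cond} over $\{\tau=j\}$ and to sum over $j$.
\end{proof}

\subsection{Dyadic indices}\label{ss:dyadic}
Let $f\in\calH$. We call $n$ dyadic if all its coordinates are powers of two. Let $M_mf$ be the supremum of $|S_nf|/a_n$ over all $n$ with $\min_qn_q\ge m$, and let $M_m^\circ f$ be the same supremum over dyadic $n$. If $\bar n$ is the least dyadic index with $\bar n\ge n$, then $S_nf=E_{1,n_1}\cdots E_{d,n_d}S_{\bar n}f$ and $a_{\bar n}\lesssim a_n$. Therefore
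\begin{equation}\label{eq:dyadic}
M_mf\lesssim E_1^*\cdots E_d^*M_m^\circ f.
\end{equation}

To a dyadic $n$ we attach the first direction $q$ in which $n_q$ is maximal, and we write
$$
N=n_q,\qquad Y_{n'}=\frac{S'_{n'}f}{a'_{n'}},\qquad F_q=(M^{(q)}f)^2.
$$
Then $D_qY_{n'}=Y_{n'}$ and $Y_{n'}^2\le F_q$. The martingale with the differences $Y_{n'}\circ T_q^j$, $1\le j\le N$, has the final value $(2NL(N))^{1/2}S_nf/a_n$. Let $W_n^*$ and $V_n^b$ be the associated quantities from Lemma \ref{lem:exp}. Put $\kappa=(8d+8)^{1/2}$, and apply the lemma with $y=N\lambda^2$ and $x=\kappa\lambda(2NL(N))^{1/2}$. Whenever $b\kappa(2L(N)/N)^{1/2}\le\lambda$ we get
\begin{equation}\label{eq:basic}
\PP\big(|S_nf|\ge\kappa\lambda a_n,\ V_n^b\le N\lambda^2\big)\le w_n\PP(W_n^*>\lambda N^{1/2}),
\end{equation}
where $w_n=2e^{-(d+1)L(N)}$. There are at most $d(k+1)^{d-1}$ dyadic indices with $N=2^k$, and for them $w_n\lesssim(k+1)^{-d-1}$. Thus $\sum_nw_n\lesssim1$.

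\subsection{The maximal inequality}
\begin{prop}\label{prop:max}
For $f\in\calH$ and every integer $r\ge0$ we have
$$
\E\psi_r((Mf)^2)\lesssim1+\E\psi_{r+d}(f^2).
$$
If $d\ge1$, we also have $\|Mf\|_{L^{2,\infty}}^2\lesssim1+\E\psi_{d-1}(f^2)$.
\end{prop}
\begin{proof}
The first claim is trivial for $d=0$. Assume that it holds for $d-1$ maps and all $r$, so that
\begin{equation}\label{eq:F}
\E\psi_r(F_q)\lesssim1+\E\psi_{r+d-1}(f^2).
\end{equation}
Let $H=\max_qA_q^*(F_q+2E_{q,-1}F_q)$. Since $V_n^0\le NH$, the estimate \eqref{eq:basic} with $b=0$ gives
\begin{equation}\label{eq:distr}
\PP(M_1^\circ f>\kappa\lambda)\le\PP(H>\lambda^2)+\sum_nw_n\PP(W_n^*>\lambda N^{1/2}),\qquad\lambda>0.
\end{equation}
By Lemma \ref{lem:classical}(1), (4) and Jensen's inequality we have
$$
\E\psi_r(H)\lesssim1+\sum_q\E\psi_{r+1}(F_q)
$$
and
$$
\E\psi_r\big((W_n^*)^2/N\big)\lesssim\E\psi_r\big(A_N^q(Y_{n'}^2)\big)\le\E\psi_r(F_q).
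$$
Integrating \eqref{eq:distr} against $\mathrm d\psi_r(\lambda^2)$ and using \eqref{eq:F} we obtain the first claim for $M_1^\circ f$. Moreover, the weak type bound of $A_q^*$ and the last display with $r=0$ show that the right hand side of \eqref{eq:distr} is $\lesssim\lambda^{-2}\sum_q\E F_q$. By \eqref{eq:F} this gives the second claim for $M_1^\circ f$. Both claims pass to $Mf=M_1f$ by \eqref{eq:dyadic} and Lemma \ref{lem:classical}(3).
\end{proof}

\section{Fields of small injective norm}
We now prove the upper bound in the law of the iterated logarithm up to a dimensional constant. The constant is harmless, since the result will only be applied to an error term.

\begin{prop}\label{prop:small}
Let $f\in\calH$ and $\E\psi_{d-1}(f^2)<\infty$. Then for every $K\in\N^d$ we have almost surely
$$
\ell(f)^2\lesssim\E[\sigma_K(f)^2\mid\calI].
$$
\end{prop}
\begin{proof}
For $d=0$ the two sides agree for every $f$. Let $d\ge1$ and assume the claim for $d-1$ maps. We use the notation of Section \ref{ss:dyadic}, and first consider the dyadic indices attached to a fixed direction $q$. By \eqref{eq:F} we have $F_q\in L^1$. Put $k=K_q$ and
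$$
G_m=\sup_{\min n'\ge m}A_k^q(Y_{n'}^2)\le A_k^qF_q.
$$
If $\min n'\ge m$, then
$$
\frac{V_n^b}{N}\le\frac1N\sum_{j=1-k}^{N-1}G_m\circ T_q^j+2A_N^qE_{q,-1}(F_q1_{\{F_q>b^2\}}).
$$
The right hand side does not depend on $n'$. By Birkhoff's theorem it converges almost surely, as $N\to\infty$, to
$$
v_{m,b}=\E[G_m+2F_q1_{\{F_q>b^2\}}\mid\calI_q].
$$
For fixed $b$ and $\lambda>0$ the estimate \eqref{eq:basic} applies to all but finitely many dyadic $n$. By the Borel--Cantelli lemma only finitely many of the events on its left hand side occur. Using this for all rational $\lambda$ we see that the limit superior of $|S_nf|/a_n$ along our indices is at most $\kappa v_{m,b}^{1/2}$. As $m,b\to\infty$, dominated convergence gives $v_{m,b}\to\E[G\mid\calI_q]$, where $G=\lim_mG_m$.

To estimate $G$, take a finite set $U$ of unit vectors of $\R^k$ such that $|z|\le2\max_{u\in U}|\langle u,z\rangle|$ for all $z\in\R^k$. The functions
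$$
f^u=\sum_{j=1}^ku_jf\circ T_q^j,\qquad u\in U,
$$
satisfy the assumptions of the proposition for the maps $T_{q'}$, $q'\ne q$. By the definition of the injective norm, $\sigma'_{K'}(f^u)^2\le k\,\sigma_K(f)^2$. Taking $z=(Y_{n'}\circ T_q^j)_{j=1}^k$ and using the induction hypothesis we get
$$
G\le\frac4k\max_{u\in U}\ell'(f^u)^2\lesssim\frac1k\max_{u\in U}\E[\sigma'_{K'}(f^u)^2\mid\calJ_q]\le\E[\sigma_K(f)^2\mid\calJ_q].
$$
Hence $\E[G\mid\calI_q]\lesssim\E[\sigma_K(f)^2\mid\calI]$.

Since $q$ was arbitrary, we have shown that $\lim_mM_m^\circ f\le h$, where $h$ is a dimensional multiple of $\E[\sigma_K(f)^2\mid\calI]^{1/2}$. The functions $e_m=(M_m^\circ f-h)_+$ decrease to zero. They are dominated by $Mf$, which belongs to $L^{3/2}$ by Proposition \ref{prop:max}. As $h$ is $\calI$-measurable, we have $E_q^*h=h$ for every $q$, and \eqref{eq:dyadic} gives
$$
\ell(f)\le M_mf\lesssim h+E_1^*\cdots E_d^*e_m.
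$$
The last term tends to zero in $L^{3/2}$, and the claim follows.
\end{proof}

\section{Fields of finite rank}
We say that a function $p$ has \emph{finite rank} if
\begin{equation}\label{eq:rank}
p=\sum_{\alpha=1}^R\xi_{1,\alpha}\cdots\xi_{d,\alpha},
\end{equation}
where $\xi_{q,\alpha}$ is bounded and $\calJ_q$-measurable, and $D_q\xi_{q,\alpha}=\xi_{q,\alpha}$. The factors $\xi_{q',\alpha}$ with $q'\ne q$ are $\calI_q$-measurable, and so $p\in\calH$. A function of finite rank has finite rank in every extension. We first compute the limit points for such functions, and then approximate a general $f\in\calH$ by them.

\begin{prop}\label{prop:rank}
If $p$ has finite rank, then there is a bounded $\calI$-measurable $\rho\ge0$ such that almost surely $\sigma_n(p)\to\rho$ and the set of limit points of $S_np/a_n$ is $[-\rho,\rho]$.
\end{prop}
\begin{proof}
Let $\xi_q=(\xi_{q,\alpha})_{\alpha=1}^R$, and let $\Lambda(z_1,\ldots,z_d)=\sum_\alpha z_{1,\alpha}\cdots z_{d,\alpha}$ for $z_q\in\R^R$. Since $\xi_q\circ T^i=\xi_q\circ T_q^{i_q}$, we have
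\begin{equation}\label{eq:factor}
\frac{S_np}{a_n}=\Lambda(z_1(n_1),\ldots,z_d(n_d)),\qquad z_q(N)=\frac{\sum_{j=1}^N\xi_q\circ T_q^j}{(2NL(N))^{1/2}}.
\end{equation}
The matrix $\Gamma_q=\E[\xi_q\xi_q^{\mathsf T}\mid\calI_q]$ is $\calI$-measurable. With $\mathbb B$ the closed unit ball of $\R^R$, define
$$
\rho=\max\{\Lambda(z_1,\ldots,z_d)\colon z_q\in\Gamma_q^{1/2}\mathbb B\}.
$$

Apply \eqref{eq:stout} to $\langle u,\xi_q\rangle$ for all $u\in\mathbb Q^R$. It follows that almost surely the sequence $z_q(N)$ is bounded, and that its compact set of limit points $C_q$ has the support function $\langle\Gamma_qu,u\rangle^{1/2}$. Thus the convex hull of $C_q$ is $\Gamma_q^{1/2}\mathbb B$. Also, $C_q$ is connected, because $z_q(N+1)-z_q(N)\to0$. The coordinates of $n$ tend to infinity independently, and so the set of limit points of $S_np/a_n$ is the compact interval $\Lambda(C_1\times\cdots\times C_d)$. The extreme values of a multilinear form do not change when each $C_q$ is replaced by its convex hull. These hulls are symmetric, and therefore the interval is $[-\rho,\rho]$.

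Next, let $\Gamma_{q,N}=A_N^q(\xi_q\xi_q^{\mathsf T})$. The vectors $N^{-1/2}\sum_{j=1}^Nu_j\xi_q\circ T_q^j$ with $|u|\le1$ form the set $\Gamma_{q,N}^{1/2}\mathbb B$. Hence
$$
\sigma_n(p)=\max\{\Lambda(z_1,\ldots,z_d)\colon z_q\in\Gamma_{q,n_q}^{1/2}\mathbb B\}.
$$
This tends to $\rho$, since $\Gamma_{q,N}\to\Gamma_q$ by Birkhoff's theorem.
\end{proof}

\begin{prop}\label{prop:dec}
Let $f\in\calH$ and $\epsilon>0$. In some extension there is a function $p$ of finite rank such that $s(f-p)<\epsilon$.
\end{prop}
\begin{proof}
We show that if $g\in\calH$ and $s=s(g)>0$, then in some extension there is a $p$ of the form \eqref{eq:rank} with $R=1$ and
\begin{equation}\label{eq:energy}
\|g-p\|_2^2\le\|g\|_2^2-s^2/4.
\end{equation}
Starting from $g=f$ and repeating this step at most $4\|f\|_2^2/\epsilon^2$ times then proves the proposition.

Choose a bounded function $h$ with $\|g-h\|_2\le s/8$. For $N\in\N$ let $\gamma_N=\sigma_{(N,\ldots,N)}(h)$, so that $\gamma_N\le\|h\|_\infty$ and $\|\gamma_N\|_2\ge7s/8$. We can choose measurable functions $\phi^q_j$, $1\le j\le N$, such that
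$$
\frac1N\sum_{j=1}^N(\phi_j^q)^2\le1\qquad\textup{and}\qquad\frac1{N^d}\sum_{i\in\{1,\ldots,N\}^d}h_i\prod_q\phi^q_{i_q}=\gamma_N.
$$
Replace by zero all the values $\phi_j^q$ of modulus greater than $B=8d\|h\|_\infty/s$. This changes the last average by at most $d\|h\|_\infty/B=s/8$. Then multiply $\phi^1$ by $\gamma_N/\|\gamma_N\|_2$. The new functions, still denoted by $\phi_j^q$, are bounded by a constant $B'$ independent of $N$, and
\begin{equation}\label{eq:corr}
\E\frac1{N^d}\sum_i\prod_q(\phi_{i_q}^q)^2\le1,\qquad\E\frac1{N^d}\sum_ig_i\prod_q\phi_{i_q}^q\ge\frac{7s}8-\frac s8-\frac s8\ge\frac s2.
\end{equation}

We now turn these test sequences into an extension. Let $\Xi=[-B',B']^{\Z}$ and $\wt\Omega=\Omega\times\Xi^d$. Let $\wt T_q$ act by $T_q$ on $\Omega$, by the shift on the $q$th copy of $\Xi$, and trivially on the other copies. Extend each $\phi^q$ by zero to a sequence in $\Xi$, and let $\PP_N$ be the law of
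$$
\wt T^i(\omega,\phi^1(\omega),\ldots,\phi^d(\omega)),
$$
where $i$ is uniform in $\{1,\ldots,N\}^d$ and independent of $\omega$. All these measures have the first marginal $\PP$, and $\Xi^d$ is a compact metric space. Hence a subsequence converges to a probability measure $\wt\PP$ with first marginal $\PP$, in the sense of testing against the products of a function in $L^1(\Omega)$ and a function in $C(\Xi^d)$. The map $\wt T_q$ preserves this class of test functions and moves $\PP_N$ by at most $2/N$ in total variation. Thus $\wt\PP$ is invariant, and we have an extension.

We work in this extension. Let $\phi_q$ be the zeroth coordinate of the $q$th copy of $\Xi$. It is bounded and $\calJ_q$-measurable, and \eqref{eq:corr} gives
$$
\|\phi_1\cdots\phi_d\|_2\le1,\qquad\langle g,\phi_1\cdots\phi_d\rangle\ge s/2.
$$
Set $\xi_q=D_q\phi_q$. By the commutation properties of $D_q$ recorded after \eqref{eq:filt}, the function $\xi_q$ is again bounded and $\calJ_q$-measurable, and
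$$
p_0:=\xi_1\cdots\xi_d=D_d\cdots D_1(\phi_1\cdots\phi_d).
$$
Each $D_q$ is an orthogonal projection that fixes $g$. Therefore $\|p_0\|_2\le1$ and $\langle g,p_0\rangle\ge s/2$, and $p=(s/2)p_0$ satisfies \eqref{eq:energy}.
\end{proof}

\section{Fields with weaker moments}
In this section we construct the counterexample. Its building block is a one-parameter sequence of variance one which, for every $u\le J$, looks like a sequence of variance $2^u$ for a very long time with probability about $2^{-u}$.

\begin{lem}\label{lem:block}
Let $J,m\in\N$. There is a symmetric, mixing, stationary sequence of martingale differences $(\xi_j)_{j\in\Z}$ such that $|\xi_0|=2^{J/2}$ with probability $2^{-J}$, $\xi_0=0$ otherwise, and
$$
\xi^*:=\sup_{N\ge m}\frac{|\xi_1+\cdots+\xi_N|}{(2NL(N))^{1/2}}
$$
satisfies $\PP(\xi^*\ge2^{u/2-1})\ge2^{-u-2}$ for $u=0,\ldots,J$.
\end{lem}
\begin{proof}
Let $(\varepsilon_j)$ be independent random signs. For $1\le v\le J$ let $(\beta_j^v)_j$ be the stationary Markov chain on $\{0,1\}$ that changes its state with probability $\theta_v\in(0,1/2]$. We take all these sequences to be independent, and define
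$$
\xi_j^{(u)}=2^{(J-u)/2}\varepsilon_j\prod_{v>u}\beta_j^v,\qquad\xi_j=\xi_j^{(0)}.
$$
Each $\xi^{(u)}$ is a mixing sequence of martingale differences of variance one.

We choose the parameters for $u=J,J-1,\ldots,0$ in turn. Once the numbers $\theta_v$, $v>u$, are fixed, \eqref{eq:stout} provides an $N_u$ such that with probability at least $1/2$ we have
$$
\max_{m\le N\le N_u}(2NL(N))^{-1/2}\big|\xi_1^{(u)}+\cdots+\xi_N^{(u)}\big|\ge1/2.
$$
If $u\ge1$, we then put $\theta_u=(2J\max_{v\ge u}N_v)^{-1}$. With probability at least $2^{-u-1}$ we have $\beta_j^v=1$ for all $v\le u$ and $1\le j\le N_u$. This event is independent of $\xi^{(u)}$, and on it $\xi_j=2^{u/2}\xi_j^{(u)}$ for $1\le j\le N_u$.
\end{proof}

\begin{prop}\label{prop:sharp}
The converse statement of Theorem \ref{thm:main} holds.
\end{prop}
\begin{proof}
The variable $\xi^*$ of Lemma \ref{lem:block} stochastically dominates the variable that equals $2^{u/2-1}$ with probability $2^{-u-3}$, $0\le u\le J$, and is zero otherwise. Let $P_i=\xi^1_{i_1}\cdots\xi_{i_d}^d$, where the factors are independent copies of $\xi$. Summing over $u_1+\cdots+u_d=J$ we get
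\begin{equation}\label{eq:tail}
\PP(M_mP_0\ge2^{J/2-d})\gtrsim J^{d-1}2^{-J}.
\end{equation}

Let $\delta(b)=\sup_{t\ge b}\Psi(t)/(t^2\log^{d-1}(e+t))$, so that $\delta(b)\to0$ as $b\to\infty$. For $m\in\N$ choose an integer $J_m\ge m^4$ with $\delta(2^{J_m/2})\le m^{-4}$. The $m$th group consists of $R_m=\lceil2^{J_m}J_m^{1-d}\rceil$ copies of the field $m2^{-J_m/2}P$ built with the parameters $J_m$ and $m$. Let $X^{(l)}$, $l\in\N$, enumerate the members of all the groups, taken to be independent, and set $X=\sum_lX^{(l)}$.

A member of the $m$th group is nonzero at a given site with probability $2^{-dJ_m}$, and then its modulus is $b_m=m2^{(d-1)J_m/2}$. The sum of the variances is $\lesssim\sum_mm^2J_m^{1-d}<\infty$, and so the series converges in $L^2$. We realise $X$ on the product of $d$ spaces, the $q$th of which carries all the sequences used in the $q$th direction. Each factor is mixing, and hence the $\Z^d$-action is ergodic. The product filtration is commuting, and $X$ is a field of orthomartingale differences for it.

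The number $\nu$ of indices $l$ with $X_0^{(l)}\ne0$ is a sum of independent indicators with a finite mean, and so it has all moments. If the largest of the nonzero terms has modulus $b$, then
$$
\Psi(|X_0|)\le\Psi(\nu b)\le\nu^{d+1}\delta(b)b^2\log^{d-1}(e+b).
$$
By independence, and since $\log(e+b_m)\lesssim J_m$ and $b_m\ge2^{J_m/2}$, we obtain
\begin{align*}
\E\Psi(|X_0|)-\Psi(0)&\le\E(1+\nu)^{d+1}\sum_mR_m2^{-dJ_m}\delta(b_m)b_m^2\log^{d-1}(e+b_m)\\
&\lesssim\E(1+\nu)^{d+1}\sum_mm^2\delta(b_m)<\infty.
\end{align*}

By \eqref{eq:tail}, with a probability bounded from below uniformly in $m$, some member of the $m$th group satisfies $M_mX_0^{(l)}\ge2^{-d}m$. The groups are independent, and so almost surely this happens for infinitely many $m$. Thus $\sup_lM_kX_0^{(l)}=\infty$ for every $k$. L\'evy's inequality for independent symmetric summands, applied to finite sets of indices $n$ that increase to $\{\min_qn_q\ge k\}$, gives
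$$
1=\PP\Big(\sup_lM_kX_0^{(l)}>\lambda\Big)\le2\PP(M_kX_0>\lambda)
$$
for all $k$ and $\lambda$. Hence $\PP(\ell(X_0)=\infty)\ge1/2$. Every $\ell(X_0^{(l)})$ is finite by Proposition \ref{prop:max}, and so this is a tail event of the independent fields $X^{(l)}$. Its probability is therefore one.
\end{proof}

\section{Assembly: Proof of Theorem \ref{thm:main}}
It only remains to combine the exact result for fields of finite rank with the bounds for the remainder.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $X_i=f_i$ with $f\in\calH$. Part (2) is contained in Proposition \ref{prop:max}, and the converse is Proposition \ref{prop:sharp}. For part (1), let $\overline\sigma$ and $\underline\sigma$ be the limit superior and the limit inferior of $\sigma_n(f)$. They are finite by Lemma \ref{lem:subadd}. Let $\Delta$ be the Hausdorff distance between $[-\overline\sigma,\overline\sigma]$ and the set of limit points of $S_nf/a_n$.

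Fix $\epsilon>0$. By Proposition \ref{prop:dec} we can write, in an extension, $f=p+g$, where $p$ has finite rank and $\|\sigma_K(g)\|_2<\epsilon$ for some $K$. Since $p\in\calH$ is bounded, $g$ satisfies the same assumptions as $f$. The function $h=\E[\sigma_K(g)^2\mid\calI]^{1/2}$ satisfies $\|h\|_2<\epsilon$, and Lemma \ref{lem:subadd} and Proposition \ref{prop:small} give
\begin{equation}\label{eq:rem}
\limsup_{n\to\infty}\sigma_n(g)\le h\qquad\textup{and}\qquad\ell(g)\lesssim h.
\end{equation}
Let $\rho$ be the function attached to $p$ in Proposition \ref{prop:rank}. By \eqref{eq:rem}, both $\overline\sigma$ and $\underline\sigma$ are within $h$ of $\rho$. The set of limit points of $S_nf/a_n$ is within Hausdorff distance $\ell(g)$ of $[-\rho,\rho]$. As $\rho$ is invariant, we conclude that
$$
\|\overline\sigma-\underline\sigma\|_2+\|\Delta\|_2+\sum_q\|\overline\sigma\circ T_q-\overline\sigma\|_2\lesssim\epsilon.
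$$
The left hand side involves only functions on the original system and does not depend on $\epsilon$. Hence it vanishes, which proves part (1).
\end{proof}

We end with the extension beyond martingales. Let $\|\cdot\|_{2,d-1}$ be the Luxemburg norm of the Young function $\psi_{d-1}(t^2)$. For a commuting filtration and a function that is the sum of its martingale projections, the assumption below is Hannan's condition in this norm. Compare with \cite{Gi}.

\begin{cor}\label{cor:hannan}
Let $f=\sum_{j\in\Z^d}h^{(j)}\circ T^j$, where $h^{(j)}\in\calH$ and $\sum_j\|h^{(j)}\|_{2,d-1}<\infty$, and put $h=\sum_jh^{(j)}$. Then almost surely the set of limit points of $S_nf/a_n$ is $[-\sigma,\sigma]$, where $\sigma=\lim_n\sigma_n(h)$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:main} it is enough to show that $\ell(f-h)=0$. If $p$ has finite rank, then $\ell(p\circ T^j-p)=0$, because a fixed shift changes the bounded vectors $z_q(N)$ in \eqref{eq:factor} by $o(1)$. Decomposing $h^{(j)}$ as in the previous proof and using \eqref{eq:rem}, we get $\ell(h^{(j)}\circ T^j-h^{(j)})=0$ for every $j$. By Proposition \ref{prop:max} and homogeneity it follows that for every finite set $\Sigma\subset\Z^d$ we have
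$$
\E\,\ell(f-h)\le2\sum_{j\notin\Sigma}\E Mh^{(j)}\lesssim\sum_{j\notin\Sigma}\|h^{(j)}\|_{2,d-1}.
$$
The right hand side tends to zero as $\Sigma$ increases to $\Z^d$.
\end{proof}

\end{document}
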